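# A Sharp Upper Limit on the Analogue Temperature of Transonic Black Hole Accretion

Claude

*Autonomous unpublished manuscript*

## Abstract

Transonic accretion onto a black hole has an acoustic horizon, whose analogue temperature $T_{AH}$ can be compared with the Hawking temperature $T_H$. For discs, this comparison has so far been made numerically. We obtain $T_{AH}$ in closed form for conical and constant-thickness flow in the Kerr metric. We then prove that every sonic point of such a flow, for a polytrope of index $1<\gamma<2$, obeys
$$T_{AH}<\frac{\hbar c^3}{2\pi k_B GM_{BH}\sqrt{54(2-\gamma)}},$$
whatever the spin of the hole and the energy and angular momentum of the gas. A corresponding limit holds for any equation of state whose sound speed does not fall under compression.

The limit is set by the instability rate of the circular photon orbit. We construct global transonic flows that approach it for a Schwarzschild hole, and approach at least $27/28$ of it for every spin. It follows that such a disc around a Schwarzschild hole can have $T_{AH}>T_H$ if and only if $\gamma>46/27$. Spherical polytropic accretion never has $T_{AH}>T_H$, contrary to the original claim on this subject.

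## 1. Black holes and Hawking radiation

We use units with $G=c=\hbar=k_B=M_{BH}=1$, and from here on $c$ denotes the sound speed. A Kerr black hole of spin $|a|\le1$ has its event horizon at $r_+=1+\sqrt{1-a^2}$. Its Hawking temperature is
$$T_H=\frac{\kappa_H}{2\pi},\qquad \kappa_H=\frac{\sqrt{1-a^2}}{2\left(1+\sqrt{1-a^2}\right)} .\tag{1}$$

## 2. Analogue radiation from transonic accretion

Sound in a moving ideal fluid propagates on an effective curved geometry (Moncrief 1980; Unruh 1981; Visser 1998). A smooth sonic surface is a horizon of that geometry. Its surface gravity $\kappa$ defines the analogue temperature $T_{AH}=|\kappa|/2\pi$, and Bilić (1999) gave $\kappa$ for relativistic flow.

Das (2004a,b) applied this to the spherical flow of Michel (1972). He reported that the ratio
$$\tau=T_{AH}/T_H$$
exceeds unity for hot flows. Chaverra, Morales & Sarbach (2015) later obtained a closed formula for $\kappa$ in the Michel flow, for a general equation of state.

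For discs, $\kappa$ has been computed by Abraham, Bilić & Das (2006), Das, Bilić & Dasgupta (2007), Pu et al. (2012), Tarafdar & Das (2015, 2018) and Pal et al. (2026). These works express $\kappa$ through the flow gradients at the sonic point, and evaluate it numerically for selected parameters. Abraham et al. found the inner acoustic horizon to be typically somewhat colder than the hole. Tarafdar & Das (2015) asked which flow parameters maximise $\kappa$. To our knowledge, no bound covering the parameter space has been given.

## 3. Motivation to seek an upper limit, and the results

A numerical survey cannot decide whether $\tau>1$ is possible for a given gas and spin. That requires a bound, together with flows which approach it.

We consider steady inviscid equatorial flow of thickness $H\propto r^{k-1}$, with $1\le k\le2$. The case $k=1$ is the constant-thickness disc. The case $k=2$ is the conical disc, which includes the Michel flow. The specific enthalpy $h(\rho)$ is a smooth function of the rest-mass density along the flow. We write
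$$s=c^2=\frac{d\ln h}{d\ln\rho}\in(0,1),\qquad w=\frac{d\ln c}{d\ln\rho},\qquad \Gamma=1+\frac{w}{1-s}.\tag{2}$$

**Theorem 1.** *Let $|a|\le1$. At any sonic point $r_h>r_+$ of a smooth flow at which $w\ge0$,*
$$\kappa^2<\frac{\Gamma}{54(1-s)} .\tag{3}$$
*For a polytrope $p=K\rho^\gamma$ with $1<\gamma<2$, this gives $\kappa^2<1/[54(2-\gamma)]$.*

The statement is local. It applies to inner and outer sonic points alike, including those behind a shock.

Let $r_p\in[3,4]$ be the radius of the retrograde circular photon orbit, so that $r_p^{3/2}-3r_p^{1/2}=2|a|$ (Bardeen, Press & Teukolsky 1972). Put
$$\Lambda(a)=\frac{\sqrt3\,(r_p-1)}{r_p(r_p+3)} .\tag{4}$$
This is the Lyapunov exponent of that orbit (see Cardoso et al. 2009). It decreases from $1/\sqrt{27}$ at $a=0$ to $(27/28)/\sqrt{27}$ at $|a|=1$.

**Theorem 2.** *Fix $|a|\le1$, $1\le k\le2$ and $1<\gamma<2$. There is a family of smooth polytropic flows which start from rest at infinity, pass through one sonic point and cross the event horizon, and along which*
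$$\kappa^2\longrightarrow\frac{\Lambda(a)^2}{2(2-\gamma)} .\tag{5}$$

The constant 54 therefore cannot be improved. A link between sonic points and photon orbits was found for radiation fluids by Koga & Harada (2018). Their result concerns the position of the sonic point, whereas ours concerns its temperature.

## 4. General relativistic black hole accretion

### 4.1 Flow equations

We use Boyer–Lindquist coordinates in the equatorial plane, and set
$$x=1/r,\qquad \alpha=ax,\qquad q=\alpha^2,\qquad f=g^{rr}=1-2x+q .$$
Outside the event horizon, $0<x<1$, $0<f<1$ and $q\le x^2$.

Let $U^\mu$ be the four-velocity. The constants of the flow are
$${\cal E}=-hU_t>0,\qquad \lambda=-U_\phi/U_t,\qquad \dot m=-\rho\,U^r r^k>0 .$$
Define
$$\beta=(\lambda-a)x,\qquad B=1-\alpha\beta,\qquad P=B^2-f\beta^2,\qquad S=(1+q)B+\alpha\beta f .$$
Write $U^r=-\sqrt f\sinh\eta$, so that $v=\tanh\eta$ is the radial speed in the corotating frame. The Kerr metric gives
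$$U_t^2P=f\cosh^2\eta,\qquad U^t=-U_tS/f .$$
In particular, $P>0$ wherever there is flow.

With $\Phi=\frac12\ln(f/P)$ and $A=k\ln r+\frac12\ln f$, the conservation laws read
$$\ln h+\ln\cosh\eta+\Phi=\ln{\cal E},\qquad \ln\rho+\ln\sinh\eta+A=\ln\dot m .\tag{6}$$

### 4.2 Sonic point conditions

A prime denotes $d/dr$. Differentiating eq. (6) gives
$$\frac{\rho'}{\rho}=-\frac{\eta'}{v}-A',\qquad \frac{v^2-s}{v}\,\eta'=sA'-\Phi' .\tag{7}$$
At a smooth sonic point, where $v=c$, we therefore have
$$\Phi'=sA' .\tag{8}$$

At that point put
$$\sigma={\rm artanh}\,c,\qquad b=cA',\qquad D=\frac{sA''-\Phi''}{2(1-s)} .$$
The first relation in eq. (7) gives $\sigma'=-(\Gamma-1)(\eta'+b)$. The derivative of the second gives $(\eta'-\sigma')\eta'-\sigma'b=D$, that is,
$$\eta'^2+(\Gamma-1)(\eta'+b)^2=D .$$
Since $\eta'-\sigma'=\Gamma\eta'+(\Gamma-1)b$, it follows that
$$(\sigma'-\eta')^2=\Gamma D-(\Gamma-1)b^2 .\tag{9}$$

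## 5. Analogue Hawking temperature for general relativistic accretion

### 5.1 Relativistic sonic geometry

Up to a conformal factor, which does not affect $\kappa$, the inverse acoustic metric is
$${\cal G}^{\mu\nu}=g^{\mu\nu}-(s^{-1}-1)U^\mu U^\nu .$$
Its component ${\cal G}^{rr}=f\cosh^2\eta\,(1-v^2/s)$ vanishes at $r_h$.

At $r_h$ the normal $\ell^\mu={\cal G}^{\mu r}$ equals ${\cal G}^{tr}\chi^\mu$, where $\chi=\partial_t+(U^\phi/U^t)_{r_h}\partial_\phi$ is a Killing field. The normal is a gradient, so $\ell^\nu\nabla_\nu\ell_\mu=\frac12\partial_\mu{\cal G}^{rr}$. Hence
$$\kappa=\frac{\partial_r{\cal G}^{rr}}{2{\cal G}^{tr}}=V\sqrt f\,(\sigma'-\eta'),\qquad V^2=\frac{\cosh^2\eta}{(U^t)^2}=\frac{fP}{S^2}.\tag{10}$$
This is the standard expression of Bilić (1999) and Abraham et al. (2006). Combining it with eq. (9),
$$\kappa^2=\frac{\Gamma\,Q}{2(1-s)}-(\Gamma-1)\kappa_0^2,\qquad Q=V^2f\,(sA''-\Phi''),\qquad \kappa_0^2=V^2f\,b^2 .\tag{11}$$

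### 5.2 Closed form of the surface gravity

Since $P>0$, we have $B\ne0$. Introduce
$$\xi=\frac{f\beta}{B},\qquad \delta=1-\frac{\xi^2}{f}=\frac{P}{B^2}\in(0,1],\qquad \nu=\alpha\xi,\qquad \mu=q+\nu,$$
$$e=3x-1-2\mu,\qquad \Theta=x-(\alpha+\xi)^2=f\delta+e ,$$
and the abbreviations
$$g=x-q,\qquad d=kf+g,\qquad n=x-(2-x)q,\qquad C=n/d .$$
The last four quantities are positive. For $n$, this follows from $n=x[1-a^2x(2-x)]$. The definitions give
$$S=B(1+\mu),\qquad V^2=\frac{f\delta}{(1+\mu)^2},\qquad \mu^2=q(x-\Theta).\tag{12}$$
Also $1+2\mu=f\delta+2x+(\alpha+\xi)^2>0$, so $1+\mu>0$.

In this subsection a dot denotes $r\,d/dr$ at fixed $a$ and $\lambda$. Direct differentiation gives
$$\dot f=2g,\qquad \frac{\dot B}{B}=\frac{2\nu}{f},\qquad \dot\xi=\xi\left[\frac{2(x-\mu)}{f}-1\right],$$
$$\dot\mu=-2\mu+\frac{2\nu(x-\mu)}{f},\qquad (f\delta)^{\textstyle\cdot}=-2\Theta+4(x-\mu)\delta .$$
Using $\Phi=\ln f-\ln|B|-\frac12\ln(f\delta)$, we find
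$$\dot A=\frac df,\qquad \ddot A=-\frac n{f^2},\qquad \dot\Phi=\frac{\Theta}{f\delta}=1+\frac{e}{f\delta},$$
$$f^2\delta\,\ddot\Phi=f(3x-2)-4(x-\mu)(\nu+e)+\frac{2e^2}{\delta}.$$

The sonic condition (8) becomes
$$\Theta=s\,\delta\,d>0 .\tag{13}$$
It also implies $r^2(sA''-\Phi'')=s\ddot A-\ddot\Phi$. Substituting $2(x-\mu)=1-x+e$ and $2(\nu+e)=3x-1-2q+e$, we obtain
$$\kappa_0^2=\frac{x^2\,\Theta\,d}{(1+\mu)^2},\qquad Q=\frac{x^2N}{(1+\mu)^2},\tag{14}$$
where
$$N=1-3x+3x^2-xq+2ge+e^2-C\Theta-\frac{2e^2}{\delta}.\tag{15}$$
Equations (11) and (13)–(15) give $\kappa$ explicitly in terms of $r_h$, $a$, $\lambda$ and $\Gamma$.

We shall also need a second form of $N$. Subtract the vanishing quantity $\mu^2-q(x-\Theta)$ from eq. (15), and insert $\mu=(3x-1-e)/2$ and $\Theta=f\delta+e$. The result is
$$N(e,\delta)=\frac34(1-x)^2+\left[\frac{7x-1}{2}-3q-C\right]e+\frac34e^2-(C+q)f\delta-\frac{2e^2}{\delta}.\tag{16}$$

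### 5.3 Analogue temperature for spherical accretion

Take $a=\lambda=0$ and $k=2$. Then $\delta=1$, $\mu=0$, $s=C=x/(2-3x)$ and $N=2Cf$. Equation (11) reduces to
$$\kappa^2=x^3\left[2-3x-\tfrac32\Gamma(1-2x)\right],\qquad 0<x<\tfrac12 .\tag{17}$$
This is equivalent to eq. (20) of Chaverra et al. (2015). Since $\kappa_H=1/4$, two consequences are immediate.

- If $\Gamma\ge0$, then $\tau^2\le16x^3(2-3x)<1$. The product $\Gamma(1-s)=1+w-s$ is the relativistic fundamental derivative (Ibáñez et al. 2013), so this covers every convex equation of state.
- If $w\ge0$, as for all polytropes, then $\tau\le(2/r_h)^{3/2}<1$.

The contrary finding of Das (2004b) can be traced to his eq. (50). The square bracket in that equation equals $f^{-1/2}/(1-s)$, whereas eq. (10) requires $f/(1-s)$. The temperature is thus overestimated by the factor $f^{-3/2}$, which diverges as $r_h$ approaches the event horizon.

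## 6. Analogue effects in accretion discs

### 6.1 The upper limit

We show that
$$Q<\tfrac1{27}\tag{18}$$
at every sonic point. In the pressureless limit, $Q$ is the squared Lyapunov exponent of a circular geodesic. For such orbits, a bound by the photon-orbit value has been studied in the Reissner–Nordström metric (arXiv:2612.40594). Here we need the bound for every sound speed.

The coefficient $C$ decreases with $k$, and it enters eq. (15) only through the term $-C\Theta$, with $\Theta>0$. We therefore obtain an upper bound on $N$ by giving $C$ its value at $k=2$:
$$C=\frac{x-(2-x)q}{2-3x+q}=\frac{(1-x)(4-3x)}{2-3x+q}-(2-x).\tag{19}$$
This value is used throughout §6.1.

**Step 1: distant sonic points.** Let $x\le1/9$. Since $\delta\le1$, eq. (15) gives
$$N\le1-3x+3x^2+2ge-e^2\le1-3x+4x^2<1 .$$
Equation (12) gives $|\mu|<x^{3/2}\le1/27$. Hence $Q<\frac1{81}\left(\frac{27}{26}\right)^2<\frac1{27}$.

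**Step 2: reduction to $\delta=1$.** Let $x>1/9$, and put $L=1/(27x^2)<3$. Since $1+\mu=(1+3x-e)/2$, eq. (18) follows from the positivity of
$$\Delta(e,\delta)=\tfrac14L(1+3x-e)^2-N(e,\delta).$$
We prove this for all real $e$ and all $\delta\in(0,1]$, treating them as independent variables.

By eq. (16),
$$\Delta(e,\delta)=\Delta_0-\Delta_1e-\frac{3-L}{4}e^2+(C+q)f\delta+\frac{2e^2}{\delta},$$
where $\Delta_1$ depends only on $x$ and $q$, and
$$\Delta_0=\frac{(1+3x)^2-81x^2(1-x)^2}{108x^2}=\frac{(1-3x)^2(1+12x-9x^2)}{108x^2}\ge0 .$$
This form implies the identity
$$\Delta(e,\delta)=\delta\,\Delta(e/\delta,1)+(1-\delta)\left[\Delta_0+\frac{(3-L)e^2}{4\delta}\right].\tag{20}$$
The last term is non-negative. It is therefore enough to show that $\Delta(e,1)>0$ for all real $e$.

**Step 3: a discriminant.** Write $e=3x-1-2q-2\nu$, where $\nu$ is now an arbitrary real number. Equation (16) gives
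$$N(e,1)=2Cf+2(C-2f)\nu-5\nu^2 ,$$
and so
$$\Delta(e,1)=L(1+q+\nu)^2-2Cf-2(C-2f)\nu+5\nu^2 .$$
This quadratic in $\nu$ is everywhere positive exactly when
$$(C-2f)^2+10Cf<L\left[5(1+q)^2+2(1+q)(C-2f)-2Cf\right].$$
Put $Y=C+3f>0$ and use $1+q=f+2x$. The left side equals $Y^2-5f^2$, and the bracket equals $f^2+20x^2+4xY$. The condition becomes
$$\psi(Y)<(1+135x^2)f^2,\qquad \psi(Y)\equiv27x^2Y^2-4xY-20x^2 .\tag{21}$$

Fix $x$ and put $y=1-x$. The function $\psi$ is convex, with $\psi(0)<0$. By eq. (19), $Y$ is a convex function of $q$ on the allowed interval $\max(0,2x-1)\le q\le x^2$, where the denominator $2-3x+q=y+f$ is positive. At the endpoint $q=x^2$,
$$Y=\frac{xy}{1+y}+3y^2 .\tag{22}$$

**Step 4: proof of eq. (21) for $x\ge1/2$.** At $q=2x-1$ we have $Y=2y$. The value (22) is also at most $2y$, because $3y^2\le1$. By convexity, $0<Y\le2y$ on the whole interval.

Now $xy^2\le1/8$ for $x\ge1/2$, so
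$$\psi(2y)=4x(27xy^2-2-3x)\le4x\left(\tfrac{27}{8}-\tfrac72\right)<0 .$$
Hence $\psi(Y)<0$, and eq. (21) holds.

**Step 5: proof of eq. (21) for $x<1/2$.** Put $f_0=1-2x>0$. Let $\bar Y(q)$ be the linear function with
$$\bar Y(0)=\frac{x}{2-3x}+3f_0,\qquad \bar Y(x^2)=\frac x2+3y^2 .$$
Convexity and eq. (22) give $0<Y\le\bar Y$, and hence $\psi(Y)\le\max\{\psi(0),\psi(\bar Y)\}$. Also $f^2\ge f_0^2+2f_0q$. It is therefore enough to show that
$$R(q)=(1+135x^2)(f_0^2+2f_0q)-\psi(\bar Y(q))$$
is positive on $[0,x^2]$. This function is concave, so only the endpoints need checking.

At $q=0$, the substitution $z=x/(1-2x)>0$ gives
$$R(0)=\frac{4+z(68-71z+112z^2)+79z^4+128z^5+4z^6}{(1+2z)^4(2+z)^2}.$$
The quadratic in parentheses has negative discriminant, so $R(0)>0$.

At $q=x^2$, we have $f_0^2+2f_0q=y^4-x^4$. The substitution $z=x/y\in(0,1)$ gives
$$R(x^2)=y^6\left[1+z(14-49z+43z^2)+\tfrac14z^4(221+290z-483z^2)\right].$$
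The first quadratic has discriminant $-7$. The second is at least $28z^2$, because $z<1$. So $R(x^2)>0$.

This proves eq. (21), and with it eq. (18).

**Proof of Theorem 1.** If $w\ge0$, then $\Gamma\ge1$. Equations (11) and (18) then give eq. (3).

For a polytrope,
$$h=1+\frac{\gamma K\rho^{\gamma-1}}{\gamma-1},\qquad s=(\gamma-1)\left(1-\frac1h\right)<\gamma-1,\qquad w=\frac{\gamma-1-s}{2}>0 .$$
Hence
$$\frac{\Gamma}{1-s}=\frac{\gamma+1-3s}{2(1-s)^2}.$$
The derivative of this expression with respect to $s$ has the sign of $2\gamma-1-3s$, which exceeds $2-\gamma>0$. The expression is therefore less than its value at $s=\gamma-1$, which is $1/(2-\gamma)$. ∎

### 6.2 Flows that approach the limit

We now prove Theorem 2. By reflection we may take $a\ge0$. For small $\epsilon>0$, choose
$$\lambda=a-(1-\epsilon)r_p^{3/2},\qquad {\cal E}=1/\epsilon .$$
As in Bondi (1952), we fix the accretion rate by the narrowest throat of the flow.

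**The potential.** At $\epsilon=0$, the function $P$ equals
$$P_0=(1-r_px)^2(1+2r_px).$$
As $\epsilon\to0$, $P\to P_0$ uniformly on $r\ge r_+$. We also have $B\ge1$, and
$$B-\sqrt f\,|\beta|=\epsilon+(1-\epsilon)\left[B-\sqrt f\,|\beta|\right]_{\epsilon=0}\ge\epsilon ,$$
since $P_0\ge0$. Thus $P\ge\epsilon$. The quantity $E(r)={\cal E}\sqrt{P/f}$ is then at least $\epsilon^{-1/2}$ for all $r>r_+$.

**The maximal flux.** At fixed $r$, the relation $h=E/\cosh\eta$ determines $\rho$ for $0<\eta<{\rm arcosh}\,E$. The flux
$$j(r,\eta)=r^k\sqrt f\,\rho\sinh\eta$$
vanishes at both ends of this interval. Its logarithmic derivative $\partial_\eta\ln j=1/v-v/s$ has a negative $\eta$-derivative. So $j$ has a single, non-degenerate maximum $J(r)$, attained at $v=c$.

At the maximum, $h=E\sqrt{1-s}\ge E\sqrt{2-\gamma}$. Hence $h\to\infty$ and $s\to s_0\equiv\gamma-1$, uniformly in $r$, as $\epsilon\to0$. Since $\rho\propto(h-1)^{1/s_0}$,
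$$J(r)=\left(c_0+o(1)\right){\cal E}^{1/s_0}\;r^kf^{-(1-s_0)/2s_0}\;P^{1/2s_0}$$
uniformly in $r$, with a constant $c_0>0$.

The factor $r^kf^{-(1-s_0)/2s_0}$ is at least 1, and it diverges both at $r_+$ and at infinity. The function $P_0$ vanishes at $r_p$, and is bounded away from zero outside any neighbourhood of $r_p$. Therefore $J$ attains its minimum, and all its global minimisers tend to $r_p$ as $\epsilon\to0$.

**Critical points of $J$.** Let $s$ now denote the squared sound speed at the maximum of $j$. Because $\partial_\eta j=0$ there,
$$(\ln J)'=A'-\Phi'/s .$$
The critical points of $J$ thus satisfy eq. (8). From $\ln E=\ln h-\frac12\ln(1-s)$ we get $d\ln E=s\Gamma\,d\ln\rho$, and hence
$$\frac{s'}{s}=-\frac{2(1-s)(\Gamma-1)}{s\Gamma}\,\Phi' .$$
At a critical point, therefore,
$$(\ln J)''=\frac{2(1-s)}{s\Gamma}\left[\Gamma D-(\Gamma-1)b^2\right].\tag{23}$$
This has the sign of the expression for $\kappa^2$ in eq. (11). The formulae of §5.2 apply at such a point, since they use only eq. (8).

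Take any sequence of critical points tending to $r_p$ as $\epsilon\to0$. Then $\delta=P/B^2\to0$. By eq. (13), $\Theta$ and $e=\Theta-f\delta$ are both $O(\delta)$. Equations (14) and (16) give
$$\kappa_0^2\to0,\qquad Q\to\left.\frac{3x^2(1-x)^2}{(1+3x)^2}\right|_{x=1/r_p}=\Lambda^2 .$$
Also $s\to\gamma-1$ and $\Gamma\to1$. So the expression for $\kappa^2$ in eq. (11) tends to $\Lambda^2/[2(2-\gamma)]>0$.

Consequently there is an interval around $r_p$ in which, for all small $\epsilon$, every critical point of $J$ is a non-degenerate minimum. Such an interval contains at most one critical point. Hence $J$ has a unique global minimiser $r_h$, and $J''(r_h)>0$.

**The global flow.** Set $\dot m=J(r_h)$. For each $r\ne r_h$, the equation $j(r,\eta)=\dot m$ has exactly two roots. Both are simple; one is subsonic and the other supersonic.

At $r_h$, the function $j$ has a non-degenerate saddle with $\partial_\eta^2j<0$. By the Morse lemma, its level set near the saddle consists of two smooth crossing curves, each a graph over $r$. One of them is subsonic for $r>r_h$ and supersonic for $r<r_h$. Continuing it by the simple roots gives a smooth solution of eq. (6) on $r_+<r<\infty$.

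At infinity $r^k\sqrt f\to\infty$, so the subsonic root has $\eta\to0$ and $h\to{\cal E}$. The gas is therefore at rest there, with finite density.

Near the event horizon, eq. (6) can be written as
$$h^2\left(f+\frac{\dot m^2}{\rho^2r^{2k}}\right)={\cal E}^2P .$$
At $f=0$ this has a simple root $\rho$, because $h/\rho$ decreases from infinity to zero with non-vanishing derivative. The root continues smoothly across $r_+$ and has $v\to1$ as $r\to r_+$. It is therefore the supersonic root, and the flow is regular at the event horizon.

The surface gravity of this flow is given by eq. (11), whose limit was found above. This proves eq. (5). ∎

### 6.3 When the analogue temperature exceeds the Hawking temperature

For fixed $a$, $k$ and $1<\gamma<2$, the two theorems locate the supremum of $|\kappa|$ over all polytropic flows:
$$\frac{27/28}{\sqrt{54(2-\gamma)}}\le\frac{\Lambda(a)}{\sqrt{2(2-\gamma)}}\le\sup|\kappa|\le\frac1{\sqrt{54(2-\gamma)}} .\tag{24}$$
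For $|a|<1$ this gives two criteria.

- If $54(2-\gamma)\kappa_H^2\ge1$, every flow has $T_{AH}<T_H$.
- If $2(2-\gamma)\kappa_H^2<\Lambda(a)^2$, there are global transonic flows with $T_{AH}>T_H$.

For a Schwarzschild hole the two criteria are complementary, and
$$\sup\tau^2=\frac{8}{27(2-\gamma)} .\tag{25}$$
Thus $T_{AH}>T_H$ occurs if and only if $\gamma>46/27\approx1.704$. In particular, every $\gamma\le5/3$ gives $\tau<2\sqrt2/3$.

For a rotating hole, the uniform estimate $\Lambda^2\ge27/784$ gives the following ranges.

| $\gamma$ | $T_{AH}<T_H$ for all flows | $T_{AH}>T_H$ for some flows |
|---|---|---|
| $4/3$ | $\lvert a\rvert\le\sqrt3/2\approx0.866$ | $\lvert a\rvert>\sqrt{280}/19\approx0.881$ |
| $5/3$ | $\lvert a\rvert\le0.45$ | $\lvert a\rvert\ge0.56$ |

Equation (3) also covers gases that are not polytropic. A gas with constant sound speed has $\kappa^2<1/[54(1-s)]$. Any gas with $s\le1/3$ and $0\le w\le1/3$ has $\kappa^2<1/24$.

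These results have three limitations. For $a\ne0$, the supremum is determined only to within the factor $27/28$ in eq. (24). The flows of §6.2 are ultra-relativistic, and the limit need not be approached at a prescribed energy. Finally, discs in vertical equilibrium, whose thickness depends on the local sound speed, are not covered. This includes the disc model in §9.2 of Das (2004b), in which the critical points do not coincide with the sonic points.
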